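\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Beyond the Aharonov--Bohm phase: locating quantum vortices with sound of a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering of sound by a stationary cluster of vortices in a planar Bose--Einstein condensate. In the ray approximation, the far field is known to carry an Aharonov--Bohm phase that depends only on the total winding number. We derive this phase from the full Bogoliubov--de Gennes equation, cores included, and obtain its first correction in closed form at all wavelengths. The correction is quadratic in the flow, and it is sensitive to the arrangement of the vortices. We prove that the scattering matrix at a single frequency determines every multipole moment of the flow, and hence the condensate wave function up to terms that decay faster than any power of the distance. This includes neutral clusters, whose Aharonov--Bohm phase vanishes. Any frequency will do, apart from finitely many at which the sign of the total winding number must be supplied. For a dilute cluster, the same data fix each winding number exactly and each position to within a bounded number of healing lengths, however large the cluster is.
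\end{abstract}
\maketitle

Since the water tank experiments of Berry \emph{et al.}~\cite{Berry80}, it has been known that a wave passing a vortex acquires the analogue of the Aharonov--Bohm phase~\cite{AB59}. The effect survives dispersion~\cite{Sonin97,Coste99}. Coutant and Weinfurtner~\cite{CW15} computed it for a Bose--Einstein condensate at all wavelengths, using rays on a background of constant density, and proposed it as a probe of quantum vorticity. For several vortices, they found that the phase far from the cluster measures the total winding number. The first correction to this phase is known for nondispersive sound on a single vortex of constant density~\cite{Dolan13}. It was recently revisited in~\cite{Furtado26}, where the inclusion of dispersion and density depletion is left open. Rigorous studies of the linearized condensate have concentrated on a single vortex~\cite{CGP25,LSS25}.

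A probe should also tell where the vortices are. In a classical fluid, sound measures the Fourier transform of the vorticity within the Born approximation~\cite{Lund89}. Beyond that approximation, the forward singularities of the amplitude at one energy determine the asymptotic expansion of a potential in three or more dimensions~\cite{JSB98,WY05}. In two dimensions this fails for general potentials~\cite{WY05}, and some are even invisible at a given energy~\cite{GN95}.

Here we show that the strategy of~\cite{JSB98,WY05} does succeed for a planar condensate, because the Gross--Pitaevskii equation constrains the flow. We first establish the phase of~\cite{CW15} for an arbitrary stationary cluster, without the ray approximation, and find its first correction, \eq{phase}. We then show that one frequency determines all the multipole moments of the flow, through Eqs.~\eqref{multipole} and~\eqref{odd}. Finally we recover the individual vortices of a dilute cluster. Two appendices prove the estimates that we use.
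\medskip

\emph{Vortex clusters.---}
We set $\hbar$, the chemical potential and the bulk density to 1, and the atomic mass to $1/2$. The healing length of~\cite{CW15} is then $\xi=1/\sqrt2$. A stationary condensate in the plane obeys
\be \label{GP}
-\Delta\psi+(V+|\psi|^2-1)\psi=0 ,
\ee
where $V$ is a smooth real potential of compact support, which may pin the vortices. We write $\psi=\rho e^{i\Theta}$, $A=\nabla\Theta$, and $h=1-\rho^2$ for the density depletion. We assume only that $\rho\to1$ and $A=O(1/r)$ at infinity. The total winding number is $w$, and $\chi=\Theta-w\theta$ is single valued at large $r$. Conservation of the current $\rho^2A$ gives $\dv A=\dv(hA)$.

With $z=x+iy$, define the complex flow and its multipole moments by
\be \label{moments}
F=A_y+iA_x,\qquad \mu_N=\lim_{r\to\infty}\frac1{2\pi i}\oint_{|z|=r}z^NF\,dz .
\ee
In particular $\mu_0=w$. Ideal point vortices would have $F=\sum_jw_j/(z-z_j)$ and $\mu_N=\sum_jw_jz_j^N$.

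We write $u=\cO(r^{-a})$ if $\nabla^ju=O(r^{-a-j})$ for all $j\geq0$. Appendix A shows that the limits~\eqref{moments} exist, and that $\chi=\cO(1/r)$ for a suitable global phase. It also gives two expansions. If $\mu_j=0$ for all $j<M$, which is no restriction for $M=0$, then
\be \label{lead}
F=\mu_Mz^{-M-1}+\cO(r^{-M-2}),\qquad h=|F|^2+\cO(r^{-2M-4}).
\ee
If two such states have the same $\mu_j$ for all $j<N$, with $N>M$, their differences obey $\delta\chi=\cO(r^{-N})$ and
\be \label{diff}
\delta F=\delta\mu_N\,z^{-N-1}+\cO(r^{-N-2}),\qquad \delta h=\delta|F|^2+\cO(r^{-M-N-4}).
\ee
The two states need not have the same potential $V$.
\medskip

\emph{Sound waves.---}
A perturbation $\delta\psi=ue^{-i\om t}+\bar ve^{i\om t}$ of frequency $\om>0$ solves the Bogoliubov--de Gennes equation
\be \label{BdG}
\left[-\Delta+V+2|\psi|^2-1-\om\sigma_3+\begin{pmatrix}0&\psi^2\\ \bar\psi^2&0\end{pmatrix}\right]\begin{pmatrix}u\\v\end{pmatrix}=0 .
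\ee
Let $k>0$ satisfy $\om^2=k^2(k^2+2)$, and set
\be
s=\sin\beta=\frac1{\sqrt{1+\om^2}}=\frac1{1+k^2},\qquad c=\cos\beta=\frac{\om}{\sqrt{1+\om^2}} .
\ee
Once the condensate phase is removed, the matrix in \eq{BdG} tends to $1+\sigma_1-\om\sigma_3$. Its eigenvector $e_o=(\cos\frac\beta2,-\sin\frac\beta2)$ has eigenvalue $-k^2$ and describes propagating sound, the open channel. Its eigenvector $e_c=(\sin\frac\beta2,\cos\frac\beta2)$ has eigenvalue $k^2+2$ and is evanescent, the closed channel. In this basis $\sigma_3=\left(\begin{smallmatrix}c&s\\s&-c\end{smallmatrix}\right)$ and $\sigma_1=\left(\begin{smallmatrix}-s&c\\c&s\end{smallmatrix}\right)$.

Outside a disc containing the cluster, we substitute
\be \label{frame}
(u,v)=e^{-ic\chi}e^{i\Theta\sigma_3}(\phi_oe_o+\phi_ce_c).
\ee
Since $SU(2)$ is simply connected and $\chi$ is single valued, this unitary change of basis extends smoothly into the disc. Let $A_0$ be $w\nabla\theta$ times a smooth radial cutoff that vanishes near the origin and equals 1 outside the disc. Put $p=-i\nabla+cA_0$ and $D=p\cdot A+A\cdot p$. In the exterior, \eq{frame} turns $-i\nabla$ into $p+(\sigma_3-c)A$. Hence $\Phi=(\phi_o,\phi_c)$ obeys $(H_0+Q)\Phi=0$, with $H_0=p^2+\mathrm{diag}(-k^2,k^2+2)$ and
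\be \label{Q}
\begin{aligned}
Q_{oo}&=s^2|A|^2-(2-s)h,\\
Q_{oc}=Q_{co}&=sD-2cs|A|^2-ch,\\
Q_{cc}&=-2cD+(s^2+4c^2)|A|^2-(2+s)h .
\end{aligned}
\ee
Inside the disc, $Q$ is a Hermitian first order operator with smooth coefficients, whose form will not matter. No approximation has been made. The operator $p$ carries the flux
\be \label{alpha}
\al=cw=2\xi kw\,\frac{\sqrt{1+\xi^2k^2}}{1+2\xi^2k^2},
\ee
which is the parameter found in~\cite{CW15}. It arises here by projection on one channel, like the gauge fields of dressed atoms~\cite{Dalibard11}.
\medskip

\emph{Exact scattering states.---}
Below, $\ep>0$ is arbitrarily small and may change from line to line. Let $\la r\ra=\sqrt{1+r^2}$ and $\sigma=\frac12+\ep$. A subscript $\pm\sigma$ on a Sobolev space denotes the weight $\la r\ra^{\pm\sigma}$. For the two channels we use
\be
X=H^2_{-\sigma}\oplus H^2,\qquad Y=L^2_\sigma\oplus L^2 .
\ee
The magnetic field of $p$ has compact support. The limiting absorption principle~\cite{Ikebe72,Roux02} then states that $(p^2-k^2\mp i0)^{-1}$ is bounded from $L^2_\sigma$ to $H^2_{-\sigma}$. Thus $G^\pm=(H_0\mp i0)^{-1}$ is bounded from $Y$ to $X$.

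Let $f_m$ be the regular solution of $(p^2-k^2)f_m=0$ with asymptotic form $\sqrt{2/\pi kr}\,\cos(kr-\frac\pi2|m|-\frac\pi4+\delta^0_m)e^{im\theta}$, placed in the open channel. The spectral density of $H_0$ is
\be \label{spectral}
G^+-G^-=\frac i2\sum_m|f_m\ra\la f_m| .
\ee
Up to errors smaller than any power of $1/|m|$, we have $f_m=J_{|m+\al|}(kr)e^{im\theta}$ and $\delta_m^0=-\frac\pi2\al\sgn m$.

The coefficients of $Q_{oo}$ are $O(r^{-2})$ and those of the other blocks are $O(r^{-1})$. Since $\sigma<1$, $Q$ is compact from $X$ to $Y$. The Fredholm alternative gives the scattering states and the scattering matrix,
\be \label{Smatrix}
\Phi_m^\pm=(1+G^\pm Q)^{-1}f_m,\qquad
S_{m'm}=e^{i(\delta^0_{m'}+\delta^0_m)}\Big[\delta_{m'm}-\frac i2\la f_{m'},Q\Phi_m^+\ra\Big].
\ee
A trapped mode at frequency $\om$ is no obstruction, as shown in Appendix B. The matrix $S$ is unitary by \eq{spectral}. It relates the incoming and outgoing circular waves of the relative fluctuation $(u/\psi,v/\bar\psi)$, so it does not depend on the choices made inside the disc. For two perturbations $Q$ and $Q'$ of the same $H_0$, the resolvent identity gives
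\be \label{twopot}
S_{m'm}-S'_{m'm}=-\frac i2e^{i(\delta^0_{m'}+\delta^0_m)}\la\Phi^-_{m'},(Q-Q')\Phi'^+_m\ra .
\ee

\emph{Waves of large angular momentum.---}
The wave $f_m$ stays at distances $r\gtrsim|m|/k$, so each factor $1/r$ costs a factor $1/|m|$. To make this precise, we say that a family $u_m$ has \emph{order} $a$ if
\be
\|\la r\ra^{-t}u_m\|_{H^1}=O(|m|^{1/2-t-a+\ep})
\ee
for all $t\geq1$ in the open channel, or for all $t\geq0$ in the closed one. Let $B$ be a first order operator with coefficients $O(r^{-\gamma})$, where $\gamma$ is at least the number of open channels among $u$ and $u'$. For families of orders $a$ and $a'$, and fixed $m'-m$, the Cauchy--Schwarz inequality gives
\be \label{count}
\la u'_{m'},Bu_m\ra=O(|m|^{1-\gamma-a-a'+\ep}).
\ee
In particular, terms of compact support are smaller than any power of $1/|m|$. This is why the cores drop out.

Suppose that \eq{lead} holds. Appendix B shows that the exact states are
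\be \label{states}
\Phi^\pm_m=(f_m+E_o,\;g_m+E_c),\qquad g_m=-\tfrac12s^2Df_m ,
\ee
where $f_m$, $g_m$, $E_o$ and $E_c$ have orders $0$, $M+1$, $M+1$ and $M+\frac32$. In the matrix elements below we may therefore drop $E_o$ and $E_c$. The error is smaller than the leading power of $m$ by $O(m^{-1/2+\ep})$, and the sign $\simeq$ denotes this accuracy.

What remains are integrals of the Weber--Schafheitlin type~\cite{Watson},
\be \label{WS}
\int_0^\infty J_\nu(kr)J_{\nu'}(kr)\frac{dr}{r^\lambda}
=\frac{k^{\lambda-1}\,\Gamma(\lambda)\,\Gamma\big(\frac{\nu+\nu'-\lambda+1}2\big)}
{2^\lambda\,\Gamma\big(\frac{\nu+\nu'+\lambda+1}2\big)\Gamma\big(\frac{\lambda+1+\nu-\nu'}2\big)\Gamma\big(\frac{\lambda+1-\nu+\nu'}2\big)},
\ee
valid for $0<\lambda<\nu+\nu'+1$. For $m\to+\infty$ and integers $j,l\geq0$ with $j+l\geq2$, this gives
\be \label{monomial}
\la f_{m-j+l},z^{-j}\bar z^{-l}f_m\ra\simeq\frac{2\pi}k\,\frac{\Gamma(j+l-1)}{\Gamma(j)\Gamma(l)}\Big(\frac k{2m}\Big)^{j+l-1}.
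\ee
The right side vanishes if $j=0$ or $l=0$. Purely holomorphic or antiholomorphic terms therefore do not contribute.

The Bessel recurrences read $(p_x\pm ip_y)f_m=\pm ikf_{m\pm1}$. Moving a derivative past a coefficient costs a factor $1/m$. To leading order, then, $D$ acts as $k(F\tau+\bar F\tau^{-1})$, where $\tau f_m=f_{m+1}$ and all factors commute. The leading terms of $F$ and $\delta F$ are holomorphic, so inside matrix elements we may replace
\be \label{rules}
D^2\to2k^2|F|^2,\qquad D\,\delta D+\delta D\,D\to2k^2\,\delta|F|^2,\qquad D^3\to3k^2|F|^2D .
\ee

\emph{The Aharonov--Bohm phase and its first correction.---}
We insert \eq{states} with $M=0$ in \eq{Smatrix}. By Eqs.~\eqref{lead} and~\eqref{count}, $\la f_m,Q\Phi^+_m\ra\simeq\la f_m,Uf_m\ra$, with
\be
U=-(1-s)(2+s)|F|^2-\tfrac12s^3D^2 .
\ee
Using \eq{rules} and $sk^2=1-s$, we may replace $U$ by $-b_2|F|^2$, where
\be \label{b2}
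b_2=2-s-s^3>0 .
\ee
Equation~\eqref{monomial} gives $\la f_m,|F|^2f_m\ra\simeq\pi w^2/m$. Negative $m$ follow by reflecting the plane, which reverses $m$ and $w$. Hence, \emph{for every stationary cluster and every frequency,}
\be \label{phase}
S_{mm}=e^{2i\delta_m}+O(|m|^{-3/2+\ep}),\qquad
\delta_m=-\frac{\pi\al}2\sgn m+\frac{\pi w^2}{4|m|}\,(2-s-s^3).
\ee
The first term shows that the flux~\eqref{alpha} is exact. Neither the cores nor multiple scattering between them can change it. The second term is equally independent of the cores, and it measures $w^2$.

Two limits are worth noting. For $\xi k\gg1$ we have $b_2\to2$, and the correction is that of an atom in the mean field potential $-2h$. For $\xi k\ll1$ the correction is $\pi\al^2/2|m|$. Holding the density constant would remove a term $1-s$ from $b_2$ and give back the value $3\pi\al^2/8|m|$ of~\cite{Dolan13,Furtado26}. Depletion thus increases the correction by one third, even at the longest wavelengths.

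By unitarity and \eq{phase}, the $m$th column of $S-\mathrm{diag}(e^{-i\pi\al\sgn m})$ has squared norm $O(|m|^{-3/2+\ep})$, which is summable. The scattering amplitude therefore differs from the Aharonov--Bohm amplitude by a square integrable function of the two angles. The latter gives the cross section $\sin^2(\pi\al)/[2\pi k\sin^2(\varphi/2)]$~\cite{AB59}. Averaged over incident directions, the cross section for a deflection larger than $\varphi_0$ is then
\be
\frac{4\sin^2(\pi\al)}{\pi k\varphi_0}+O(\varphi_0^{-1/2}).
\ee
For $w\neq0$, the averaged total cross section is finite only when $\al$ is an integer. This happens at the $|w|-1$ frequencies
\be \label{special}
\om=j/\sqrt{w^2-j^2},\qquad j=1,\dots,|w|-1 .
\ee

\emph{Multipoles of the flow.---}
The multipoles contained in $\chi$ are pure gauge to first order in the flow, and \eq{frame} has removed them from $p$. They reappear at second order. Consider two states as in \eq{diff}. They have the same $w$, and hence the same $H_0$. By \eq{Q},
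\be
\delta Q_{oo}=-(1-s)(2+s)\,\delta|F|^2+\cO(r^{-M-N-4}),\qquad \delta Q_{oc}=s\,\delta D+\cO(r^{-M-N-2}),
\ee
while $\delta Q_{cc}$ has coefficients $O(r^{-N-1})$.

We insert these in \eq{twopot}. By \eq{count}, the three terms $\la f,\delta Q_{oo}f\ra$, $\la f,\delta Q_{oc}g\ra$ and $\la g,\delta Q_{co}f\ra$ scale as $m^{-M-N-1}$, and all others are negligible. Their sum is the matrix element between $f_{m'}$ and $f_m$ of
\be
-(1-s)(2+s)\,\delta|F|^2-\tfrac12s^3(D\,\delta D+\delta D\,D)\;\to\;-b_2\,\delta|F|^2 .
\ee
The leading part of $\delta|F|^2$ is $\bar\mu_M\delta\mu_Nz^{-N-1}\bar z^{-M-1}$ plus its conjugate. Only the first of these connects $m$ to $m-N+M$. Equation~\eqref{monomial} then gives, for $m\to+\infty$,
\be \label{multipole}
\delta S_{m-N+M,\,m}\simeq\frac{i\pi}k\,e^{-i\pi\al}\,b_2\binom{N+M}M\,\bar\mu_M\,\delta\mu_N\Big(\frac k{2m}\Big)^{N+M+1}.
\ee
Each multipole becomes visible through its interference with the lowest nonzero one. The coefficient never vanishes, because $b_2>0$. This is where the Gross--Pitaevskii equation matters. It forces $\delta|F|^2$ to have the form $z^{-j}\bar z^{-l}$ with $j,l\geq1$, and so excludes the homogeneous terms that are invisible in two dimensions.
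\medskip

\emph{Neutral clusters.---}
If $w=0$ there is no Aharonov--Bohm phase, and the lowest multipole must be found first. Its square $|F|^2$ does not contain the phase of $\mu_M$. We obtain that phase from the violation of reciprocity, which is cubic in the flow.

Let \eq{lead} hold with $M\geq1$. Now $H_0$ is real, $\delta_m^0=0$ and $\bar f_m=f_{-m}$. The time reversed state $\bar\psi$ has the perturbation $\bar Q=Q^T$, so its scattering matrix is $S'_{m'm}=S_{-m,-m'}$. In the exterior, $\bar Q$ follows from \eq{Q} by $D\to-D$. We also reverse the sign of its closed channel, which leaves $S'$ unchanged, and call the result $Q'$. Both $Q_{oc}$ and $Q'_{oc}$ now begin with $sD$, so \eq{states} holds for both with the same $g_m$. The difference $\delta Q=Q-Q'$ is
\be
\delta Q_{oo}=0,\qquad \delta Q_{oc}=-2c\,(2s|A|^2+h),\qquad \delta Q_{cc}=-4cD .
\ee
In \eq{twopot}, the terms $\la f,\delta Q_{oc}g\ra$, $\la g,\delta Q_{co}f\ra$ and $\la g,\delta Q_{cc}g\ra$ scale as $m^{-3M-2}$. They add up to the matrix element of
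\be
2cs^2(1+2s)|F|^2D-cs^4D^3\;\to\;b_3|F|^2D,\qquad b_3=cs^2(2+s+3s^2)>0 .
\ee
The part of $|F|^2D$ that connects $m$ to $m-M$ is $k|\mu_M|^2\mu_Mz^{-2M-2}\bar z^{-M-1}\tau$. Therefore
\be \label{odd}
S_{m-M,\,m}-S_{-m,\,M-m}\simeq-i\pi\,b_3\binom{3M+1}M|\mu_M|^2\mu_M\Big(\frac k{2m}\Big)^{3M+2}.
\ee
This fixes both the modulus and the phase of $\mu_M$.
\medskip

\emph{What a single frequency determines.---}
Suppose that two states have the same $S$ at one frequency. The $1/|m|$ term of \eq{phase} shows that they have the same $|w|$. The limit $S_{mm}\to e^{-i\pi\al}$ then distinguishes $w$ from $-w$, except at the frequencies~\eqref{special}.

If $w\neq0$, \eq{multipole} with $M=0$ gives $\delta\mu_N=0$ for $N=1,2,\dots$ in turn. If $w=0$, we apply \eq{odd} to both states for $M=1,2,\dots$. Either all their moments vanish, or they have the same first nonzero moment $\mu_M$. In the second case \eq{multipole} again gives $\delta\mu_N=0$ for all $N>M$. Together with \eq{diff}, this proves our main result.

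\emph{Two stationary states with the same scattering matrix at one frequency, other than those of \eq{special}, have the same moments $\mu_N$ for all $N$. Up to a global phase, their wave functions differ by less than any power of $1/r$. At the frequencies~\eqref{special}, the same holds provided their total winding numbers have the same sign.}
\medskip

\emph{Individual vortices.---}
The moments locate the vortices when the cores are small compared to their separations. Fix an integer $K$ and a constant $C$. We call a state \emph{dilute of size $L$} if $V=0$ for $r>L$ and the following conditions hold. The zeros of $\psi$ are at most $K$ points $z_j$ with $|z_j|\leq L$, mutual distances at least $L/C$, and winding numbers $w_j\neq0$. Moreover,
\be \label{dilute}
|A|\leq C\sum_j\frac1{|z-z_j|},\qquad |h|\leq C\sum_j\frac1{(1+|z-z_j|)^2}.
\ee
These are the usual profiles of vortices whose cores have the size of the healing length. In this section $L$ is large, and all constants depend only on $K$ and $C$.

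As distributions, $2\p_{\bar z}F=\curl A+i\dv A$, with $\curl A=2\pi\sum_jw_j\delta(z-z_j)$ and $\dv A=\dv(hA)$. For $N\leq2K-1$, Stokes' theorem and \eq{tail} of Appendix A, used with $2L$ in place of $L$, give
\be
\mu_N=\sum_jw_jz_j^N+\frac i{2\pi}\int_{r<4L}z^N\dv(hA)\,d^2x+O(L^{N-2}).
\ee
We integrate by parts. By \eq{dilute}, the boundary term is $O(L^{N-2})$ and $\int|hA|\,d^2x=O(1)$. Hence
\be \label{powersums}
\mu_N=\sum_jw_jz_j^N+O(L^{N-1}).
\ee

The inversion of such power sums is Prony's classical problem, and we need only its stability. Take two dilute states with equal moments, and put $\zeta_j=z_j/L$ and $\zeta_i'=z_i'/L$. For any polynomial $P$ of degree at most $2K-1$ with bounded coefficients, \eq{powersums} gives
\be
\sum_jw_jP(\zeta_j)-\sum_iw_i'P(\zeta_i')=O(1/L).
\ee
Fix $j$, and let $P$ be monic with a simple root at each $\zeta'_i$ and at each $\zeta_l$ with $l\neq j$. Then $\prod_i|\zeta_j-\zeta_i'|=O(1/L)$. The points $\zeta_i'$ are separated by $1/C$, so at most one factor is below $1/(2C)$. Exactly one $\zeta_i'$ therefore lies within $O(1/L)$ of $\zeta_j$. Exchanging the two states shows that this pairing is a bijection.

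Now remove the root $\zeta_i'$ from $P$. Then $|P(\zeta_j)|$ is bounded below and $P(\zeta_i')=P(\zeta_j)+O(1/L)$. Since the windings are bounded by \eq{dilute}, we get $w_j-w_i'=O(1/L)$. They are integers, so they are equal. We have shown the following.

\emph{There are constants $L_0$ and $C'$, depending only on $K$ and $C$, with this property. If two dilute states of size $L\geq L_0$ have the same scattering matrix at one frequency, other than those of \eq{special}, then they contain the same number of vortices, and after relabelling}
\be
w_j=w_j',\qquad |z_j-z_j'|\leq C' .
\ee
The bound depends neither on $L$ nor on $\om$. It holds even when the wavelength exceeds the size of the cluster.
\medskip

\emph{Summary and outlook.---}
The Aharonov--Bohm phase of sound in a condensate is exact at all wavelengths, and it is the first term of an expansion that contains every multipole of the flow. The next term is quadratic in the flow, with the coefficient $b_2$. The leading nonreciprocal term of a neutral cluster is cubic, with the coefficient $b_3$. Neither coefficient vanishes at any frequency. The probe proposed in~\cite{CW15} can thus in principle give the position and charge of each vortex in a dilute cluster, including a neutral one.

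These are uniqueness results for exact data in an infinite planar condensate at rest. They use the limit $m\to\infty$, and higher multipoles come with higher powers of $1/m$. We have not estimated the effect of noise or of a finite trap. The bounds~\eqref{dilute} are hypotheses on the state, which we have not derived from properties of $V$. Two further questions remain open. One is whether $S$ also fixes the part of $\psi$ that decays faster than any power. The other is the extension to moving vortices, which a probe of turbulence would require.
\medskip

\emph{Appendix A: the condensate at large distances.---}
Put $\rho=1-n$. Choose $L\geq1$ such that $V=0$, $|n|\leq1/10$ and $|A|\leq C/r$ for $r\geq L$. Up to \eq{tail}, the estimates below hold for $r\geq2L$ with constants independent of $L$. Equation~\eqref{GP} becomes
\be \label{madelung}
-\Delta n+2n-3n^2+n^3=(1-n)|A|^2,\qquad \Delta\Theta=2\nabla n\cdot A/\rho .
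\ee

We first bound derivatives, by a bootstrap of the kind used in~\cite{BBH93}. Each step uses a slightly smaller exterior region. Local elliptic estimates show that all derivatives of $n$ are bounded and that $\nabla^jA=O(1/r)$. Suppose that $\nabla^jA=O(r^{-1-\min(j,J)})$ for all $j$, as is the case for $J=0$. Differentiating the first equation $j$ times gives an equation for $\nabla^jn$ with operator $-\Delta+W$, where $W\geq1$. Its source involves only $A$, lower derivatives of $n$, and derivatives of $A$. The maximum principle on balls of radius proportional to $r$, and induction on $j$, give $\nabla^jn=O(r^{-2-\min(j,J)})$.

For $j\geq J+1$, the function $u=\nabla^j\Theta$ then obeys $u=O(r^{-1-J})$ and $\Delta u=O(r^{-3-J})$. The interior estimate $|\nabla u|\lesssim r^{-1}\sup|u|+r\sup|\Delta u|$ gives $\nabla u=O(r^{-2-J})$, which is the hypothesis for $J+1$. Thus $A=\cO(r^{-1})$ and $n=\cO(r^{-2})$.

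The flux of $\rho^2A$ through any circle vanishes, so the angular mean of $\p_r\chi$ is $\cO(r^{-3})$. We fix the global phase so that the mean of $\chi$ is $\cO(r^{-2})$. Then $\chi=\cO(1)$.

We use the following standard consequence of separation of variables. If $u$ is bounded outside a disc and $\Delta u=\cO(r^{-q-4})$ for an integer $q\geq0$, then
\be \label{poisson}
u=\sum_{|l|\leq q}a_lr^{-|l|}e^{il\theta}+\cO(r^{-q-1}).
\ee

Let $\cC_q$ be the class of functions $\sum_{|l|<q}u_l(r)e^{il\theta}+\cO((L/r)^q)$ with $u_l=\cO((L/r)^{|l|})$. It is closed under products, $r\p_r$ and $\p_\theta$. Suppose that $\chi\in\cC_q$, as is true for $q=0$. Then $|A|^2\in r^{-2}\cC_q$. We iterate
\be \label{iterate}
2n=(1-n)|A|^2+\Delta n+3n^2-n^3 .
\ee
Each iteration improves the remainder by $r^{-2}$, so $n$ and $h$ belong to $r^{-2}\cC_q$. Consequently $\Delta\chi=\dv(hA)\in r^{-4}\cC_q$. Applying \eq{poisson} in the variable $z/L$ to the harmonics $|l|>q$ of $\chi$ gives $\chi\in\cC_{q+1}$.

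The induction shows that $\chi=\cO(L/r)$, and that the harmonic $e^{-iN\theta}$ of $\dv A$ is $O(r^{-4}(L/r)^N)$. By Stokes' theorem the limit~\eqref{moments} exists, and
\be \label{tail}
\mu_N-\frac1{2\pi i}\oint_{|z|=R}z^NF\,dz=\frac i{2\pi}\int_{r>R}z^N\dv A\,d^2x=O(L^NR^{-2})
\ee
for $R\geq2L$, where the angular integral is done first.

Finally, take two states with the same $w$, with $A=\cO(r^{-M-1})$ and $\delta\chi=\cO(r^{-N})$. This always holds for $M=0$ and $N=1$. Subtracting their equations~\eqref{iterate} and iterating gives $\delta h=\delta|A|^2+\cO(r^{-M-N-4})$. Hence $\Delta\delta\chi=\cO(r^{-N-4})$, and \eq{poisson} gives $\delta\chi=\mathrm{Im}(az^{-N})+\cO(r^{-N-1})$ for some constant $a$. By \eq{moments}, $\delta\mu_N=-Na$. If this vanishes we may raise $N$ by one, which proves \eq{diff}. For $M\geq1$, comparison with $\psi=1$ gives the first part of \eq{lead}, and for $M=0$ it follows from $\chi=\cO(1/r)$. The second part follows from \eq{iterate}.
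\medskip

\emph{Appendix B: estimates on the scattering states.---}
Let $X^q$ and $Y^q$ be the spaces $X$ and $Y$ with $q$ more derivatives. By elliptic regularity $G^\pm$ maps $Y^q$ to $X^q$, and $Q$ is compact from $X^q$ to $Y^q$.

We first justify the Bessel form of $f_m$. Let $u$ be $J_{|m+\al|}(kr)e^{im\theta}$, cut off radially so that it vanishes wherever $A_0\neq w\nabla\theta$. Then $H_0u$ has compact support and is smaller than any power of $1/|m|$. The regular solution $u-G^+H_0u$ has the same incoming wave as $u$, and equals $f_m$ up to a phase. This proves the statement after \eq{spectral}. Equation~\eqref{WS} and the Bessel recurrences now give
\be \label{fnorm}
\|\la r\ra^{-t}\nabla^jf_m\|_{L^2}=O(|m|^{1/2-t}),\qquad t\geq\sigma .
\ee
The orders of $f_m$ and $g_m$ follow, with $A$ cut off inside the disc in the definition of $g_m$.

Next suppose that $1+G^+Q$ has a kernel, necessarily of finite dimension, with basis $Z_i$. Since $\la QZ_i,Z_i\ra$ is real, \eq{spectral} gives $\la f_m,QZ_i\ra=0$ for all $m$. So $Z_i$ radiates nothing, and it also solves $Z_i=-G^-QZ_i$. Choose smooth $\eta_i$ of compact support with $\la\eta_i,Z_j\ra=\delta_{ij}$, and add $\Pi=\sum_i|\eta_i\ra\la\eta_i|$ to $Q$. If $\Phi=f-G^\pm(Q+\Pi)\Phi$ with $f=f_m$ or $f=0$, pairing with $QZ_i$ gives $\la\eta_i,\Phi\ra=0$. Thus $\Phi$ solves the original equation, and $\Phi=0$ when $f=0$. The operator $1+G^\pm(Q+\Pi)$ is therefore invertible and yields true scattering states. From now on $\Pi$ is included in $Q$.

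To prove \eq{states}, let $\Phi_m^0=(f_m,g_m)$ and $\mathcal R=(H_0+Q)\Phi_m^0$. The error is
\be
E=\Phi_m^\pm-\Phi_m^0=-(1+G^\pm Q)^{-1}G^\pm\mathcal R .
\ee
The open component of $\mathcal R$ consists of derivatives of $f_m$ with coefficients $O(r^{-2M-2})$. In the closed component we use $2k^2+2=2/s$ to write
\be
(p^2+k^2+2)g_m=-sDf_m-\tfrac12s^2[p^2,D]f_m .
\ee
The first term cancels the leading part of $Q_{co}f_m$, and all remaining coefficients are $O(r^{-M-2})$. By \eq{fnorm},
\be \label{err1}
\|E\|_X\lesssim\|\mathcal R\|_Y=O(|m|^{-M-1+\ep}).
\ee

It remains to show that $E$, like $f_m$, avoids the region $r\ll|m|$. Let $R_\varphi$ be the rotation by $\varphi$, which commutes with $H_0$, and put $Q_\varphi=R_{-\varphi}QR_\varphi$. Then
\be
e^{im\varphi}\Phi_m^\pm=R_\varphi(1+G^\pm Q_\varphi)^{-1}f_m .
\ee
Angular derivatives preserve the decay of the coefficients of $Q$. Hence $(1+G^\pm Q_\varphi)^{-1}$ is a smooth function of $\varphi$ in the operator norm on each $X^q$. Differentiating $q$ times at $\varphi=0$ gives $m^q\Phi_m^\pm=\sum_{j\leq q}\p_\theta^ju_{j,m}$, where the $u_{j,m}$ are bounded in $X^q$ uniformly in $m$. The operators $\la r\ra^{-q}\p_\theta^j$ are bounded from $X^q$ to $X$. Since $\Phi^0_m$ obeys the resulting bound by \eq{fnorm}, we obtain
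\be \label{err2}
\|\la r\ra^{-q}E\|_X=O(|m|^{-q})\qquad\text{for every }q .
\ee
H\"older's inequality between Eqs.~\eqref{err1} and~\eqref{err2}, with $q$ large, gives $\|\la r\ra^{-t}E\|_X=O(|m|^{-t-M-1+\ep})$ for all $t\geq0$. The open component of $X$ carries the weight $\la r\ra^{-\sigma}$ and the closed one carries none. So $E_o$ has order $M+1$ and $E_c$ has order $M+\frac32$, as claimed. We have used only $Q_{co}=sD+\cO(r^{-2M-2})$ and the decay of the other blocks, so the proof also covers the operator $Q'$ used for neutral clusters.

\end{document}
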